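\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\e}{\varepsilon}
\newcommand{\wti}{\widetilde}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Def}{def}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

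\title[Decoupling of Deficiency Indices by a Rotation]{A Short Proof of the
Decoupling of Deficiency Indices for Schr\"odinger Operators with Separated
Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula
\[
\mathrm{def}(H)=\sum_{j\in J}\mathrm{def}(H_j)
\]
of Gesztesy, Mitrea, Nenciu, and Teschl. Here $H$ is a minimal Schr\"odinger
operator whose potential consists of countably many uniformly separated
singular pieces, and $H_j$ carries only the $j$th piece. After copies of the
free Laplacian are added on both sides, a position-dependent rotation turns $H$
into the direct sum of the $H_j$, up to a term of relative bound zero. The whole
computation takes place on test functions.

We also give a brief proof of the abstract decoupling theorem of the same
authors, and discuss second-order elliptic operators and multipolar potentials.
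\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{s1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This paper concerns the principle that well-separated singularities of a
potential $V$ contribute independently to the deficiency indices of $-\Delta+V$
in $L^2(\R^n)$. Gesztesy, Mitrea, Nenciu, and Teschl \cite{GMNT16} established it
in the following setting, in which there is no lower bound on $V$ and no bound
on its pieces that is uniform in $j$.

\begin{hypothesis}\label{h1.1}
Let $n\in\N$ and $J\subseteq\N=\{1,2,\dots\}$, and suppose the following. \\[.5mm]
$(i)$ For $j\in J$, the sets $\Sigma_j\subseteq A_j\subset\R^n$ are compact, and
$\Sigma_j$ has Lebesgue measure zero. \\[.5mm]
$(ii)$ For $j\in J$, $V_j\in L^2_{\rm loc}(\R^n\setminus\Sigma_j)$ is real-valued
and vanishes a.e.\ outside $A_j$. \\[.5mm]
$(iii)$ For some $\e>0$, $\dist(A_j,A_k)\geq\e$ whenever $j\neq k$.
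\end{hypothesis}

The choice $A_j=\supp(V_j)\cup\Sigma_j$ gives \cite[Hypothesis~5.2]{GMNT16}. Put
$A=\bigcup_jA_j$, $\Sigma=\bigcup_j\Sigma_j$, and $V=\sum_jV_j$. A bounded set
meets only finitely many $A_j$, so $\Sigma$ is a closed null set and
$V\in L^2_{\rm loc}(\R^n\setminus\Sigma)$. Hence
\begin{equation}\label{1.1}
\dot H=(-\Delta+V)\upharpoonright_{C_0^\infty(\R^n\setminus\Sigma)},\qquad
\dot H_j=(-\Delta+V_j)\upharpoonright_{C_0^\infty(\R^n\setminus\Sigma_j)},
\quad j\in J,
\end{equation}
are densely defined and symmetric in $L^2(\R^n)$. Denote their closures by $H$
and $H_j$. With $n_\pm$ the deficiency indices and $\Def=(n_++n_-)/2$, the main
theorem reads as follows.

\begin{theorem}[{\cite[Theorem~5.8]{GMNT16}}]\label{t1.2}
Under Hypothesis \ref{h1.1},
\begin{equation}\label{1.2}
n_\pm(H)=\sum_{j\in J}n_\pm(H_j),\quad\text{and hence}\quad
\Def(H)=\sum_{j\in J}\Def(H_j),
\end{equation}
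where the value $\infty$ is allowed.
\end{theorem}

Our purpose is to give a simpler proof. Let
$\dot H_0=-\Delta\upharpoonright_{C_0^\infty(\R^n)}$. Since $n_\pm(\dot H_0)=0$,
the two sides of the first identity in \eqref{1.2} are the deficiency indices of
\begin{equation}\label{1.3}
S=\dot H\oplus\bigoplus_{j\in J}\dot H_0\qquad\text{and}\qquad
\wti S=\dot H_0\oplus\bigoplus_{j\in J}\dot H_j.
\end{equation}
These operators have the same singularities. The only difference is that the
$j$th singularity sits in component $0$ of $S$ and in component $j$ of $\wti S$.
We therefore rotate component $0$ into component $j$ as $x$ approaches $A_j$.
This matches the domains and the potentials exactly. What remains is a
first-order term supported where $V=0$, and one integration by parts shows that
it has relative bound zero.

The argument compares with that of \cite{GMNT16} as follows.

$\bullet$ There, \eqref{1.2} is deduced from an abstract theorem. Its hypotheses
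are verified in four lemmas \cite[Lemmas~5.4--5.7]{GMNT16} describing how two
families of cutoff functions act on the domains of $H$, $H_j$, $H^*$, and
$H_j^*$. We need neither the abstract theorem nor any information on these
domains.

$\bullet$ As only test functions occur, elliptic regularity and approximation in
Sobolev spaces are not used. The analytic input consists of the essential
self-adjointness of $\dot H_0$ and the standard Caccioppoli-type identity
\eqref{4.6}. (A related estimate is one step in the proof of
\cite[Lemma~5.5]{GMNT16}.)

$\bullet$ Finite and infinite sets $J$, and finite and infinite deficiency
indices, are treated together, with no limit over finite subsets of $J$.

We turn to earlier work. A decoupling formula for countably many singularities
was proved by Bulla and Gesztesy \cite[Theorem~2.5]{BG85}, and multipolar
inverse-square potentials were studied by Felli, Marchini, and Terracini
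\cite{FMT07}. More recently, Correggi and Fermi \cite{CF23} treated singular
magnetic potentials. Like \cite{GMNT16}, the papers \cite{BG85} and \cite{CF23}
localize the minimal and maximal domains.

The two tools used here are known. Rotating the components of a direct sum by a
position-dependent angle is the ``twisting trick'' of Davies and Simon
\cite{DS78}, which Davies \cite{Da82} applied to double wells. A unitary of the
same kind underlies Bunke's relative index theorem \cite{Bu95} (see also
\cite[Sect.~3.3]{Fr25}). The stability of deficiency indices under relatively
bounded perturbations is classical, see Behncke and Focke \cite{BF77}.
Gol\'enia and Schumacher \cite[Sect.~2.3]{GS11} used it to add up deficiency
indices on graphs, where the decoupling is itself a bounded perturbation. Our
contribution is the observation that a twist also transports the deleted sets
$\Sigma_j$, all at once, and thereby reduces Theorem \ref{t1.2} to stability. We
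are not aware of an earlier proof of \eqref{1.2} along these lines.

The paper is organized as follows. Section \ref{s2} contains the stability lemma
and Section \ref{s4} the rotation. These two sections form the complete proof of
Theorem \ref{t1.2}. Section \ref{s3}, which is not used elsewhere, gives a brief
proof of the abstract result \cite[Theorem~4.2]{GMNT16} under its original
hypotheses. Section \ref{s5} treats the elliptic extension and the multipolar
application in \cite{GMNT16}. For infinite $J$, each of these two is proved under
a uniform bound that is not listed there, see Example \ref{e5.2} and Remark
\ref{r5.4}.

As to notation, Hilbert spaces are complex and separable, scalar products are
linear in the second argument, and symmetric operators are densely defined.
Dimensions take values in $\{0,1,\dots,\infty\}$. We write $B_n(x;r)$ for an open
ball in $\R^n$ and $\chi_M$ for a characteristic function. The letter $C$ denotes
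constants independent of $f$, $x$, and $j$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Operator Theoretic Background}\label{s2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The deficiency indices of a symmetric operator $S$, closed or not, are
\begin{equation}\label{2.1}
n_\pm(S)=\dim\big(\ran(S\pm i\lambda)^\perp\big),\quad\lambda>0.
\end{equation}
They do not depend on $\lambda$ and do not change when $S$ is replaced by its
closure \cite[Sect.~X.1]{RS75}. It is immediate from \eqref{2.1} that they are
unitary invariants and that
\begin{equation}\label{2.2}
n_\pm\Big(\bigoplus_jS_j\Big)=\sum_jn_\pm(S_j).
\end{equation}
Here and in \eqref{1.3}, $\bigoplus_jS_j$ acts in the orthogonal sum of the
underlying spaces, and its domain consists of the sequences $(f_j)$,
$f_j\in\dom(S_j)$, with finitely many nonzero entries.

We need the following special case of the stability theorem (cf.\ \cite{BF77}),
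and include the standard argument.

\begin{lemma}\label{l2.1}
Let $S$ and $S'$ be symmetric operators with the same domain, and suppose that
$R=S'-S$ satisfies
\begin{equation}\label{2.3}
\|Rf\|^2\leq C\|f\|\big(\|Sf\|+\|f\|\big),\quad f\in\dom(S).
\end{equation}
Then $n_\pm(S')=n_\pm(S)$.
\end{lemma}

\begin{proof}
Let $z=\pm i\lambda$, $\lambda\geq1$. Since
$\|(S+z)f\|^2=\|Sf\|^2+\lambda^2\|f\|^2$, the right-hand side of \eqref{2.3} is
at most $2C\lambda^{-1}\|(S+z)f\|^2$. Fix $\lambda$ so large that
$\|Rf\|\leq\frac13\|(S+z)f\|$. By the triangle inequality,
\begin{equation}\label{2.4}
\|Rf\|\leq\tfrac12\min\big\{\|(S+z)f\|,\,\|(S'+z)f\|\big\},\quad f\in\dom(S).
\end{equation}
Put $\cN=\ran(S+z)^\perp$ and $\cN'=\ran(S'+z)^\perp$. If $\dim\cN<\dim\cN'$,
there is a unit vector $u\in\cN'\cap\cN^\perp$. Choose $f_m\in\dom(S)$ with
$(S+z)f_m\to u$. As $u\perp(S'+z)f_m$,
\[
|(u,(S+z)f_m)|=|(u,Rf_m)|\leq\tfrac12\|(S+z)f_m\|,
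\]
and $m\to\infty$ gives the contradiction $1\leq\frac12$. Thus
$\dim\cN'\leq\dim\cN$. Since \eqref{2.4} is symmetric in $S$ and $S'$, the
reverse inequality holds as well.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Abstract Decoupling. A Proof via Quotient Spaces}\label{s3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The following assumptions are those of \cite[Hypothesis~4.1]{GMNT16}. The proof
below is a basis-free form of the dimension count given there, and needs no
distinction of cases.

\begin{hypothesis}\label{h3.1}
Let $T$ and $T_j$, $j\in J\subseteq\N$, be closed and symmetric in a Hilbert
space $\cH$. Let $\Phi_j$, $\wti\Phi_j$ be bounded operators on $\cH$ such that
$\Phi=\sum_j\Phi_j$ converges strongly and, for all $j,k\in J$: \\[.5mm]
$(i)$ $\wti\Phi_j\Phi_k=\delta_{j,k}\Phi_j$. \\[.5mm]
$(ii)$ $\Phi_j\dom(T_j^*)\subseteq\dom(T^*)$ and
$\Phi_j\dom(T^*)\subseteq\dom(T_j^*)$. \\[.5mm]
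$(iii)$ $\wti\Phi_j\dom(T_j)\subseteq\dom(T)$ and
$\wti\Phi_j\dom(T)\subseteq\dom(T_j)$. \\[.5mm]
$(iv)$ $(I-\Phi_j)\dom(T_j^*)\subseteq\dom(T_j)$ and
$(I-\Phi)\dom(T^*)\subseteq\dom(T)$. \\[.5mm]
$(v)$ $T^*\sum_{j\leq N}\Phi_jg\to T^*\Phi g$ as $N\to\infty$, for every
$g\in\dom(T^*)$.
\end{hypothesis}

\begin{theorem}[{\cite[Theorem~4.2]{GMNT16}}]\label{t3.2}
Under Hypothesis \ref{h3.1}, $\Def(T)=\sum_{j\in J}\Def(T_j)$, where the value
$\infty$ is allowed.
\end{theorem}

\begin{proof}
By von Neumann's formula, $\cQ=\dom(T^*)/\dom(T)$ and
$\cQ_j=\dom(T_j^*)/\dom(T_j)$ have dimensions $2\Def(T)$ and $2\Def(T_j)$. Equip
$\cQ$ with the quotient of the graph norm, and put
$\cM_j=\ran(\Phi_j)\cap\dom(T_j^*)$. By $(i)$--$(iv)$, each $u\in\cM_j$ satisfies
\begin{equation}\label{3.1}
\wti\Phi_ku=\delta_{j,k}u,\qquad
u=\Phi_ju+\wti\Phi_j(I-\Phi_j)u\in\dom(T^*).
\end{equation}
With all direct sums algebraic, consider the linear maps
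\begin{align*}
&\alpha\colon\bigoplus_j\cM_j\to\cQ,&&(u_j)\mapsto\Big[\sum_ju_j\Big],\\
&\beta\colon\bigoplus_j\cM_j\to\bigoplus_j\cQ_j,&&(u_j)\mapsto([u_j]).
\end{align*}
By \eqref{3.1} and $(iii)$, $\sum_ju_j\in\dom(T)$ if and only if
$u_j\in\dom(T_j)$ for all $j$. Thus $\ker\alpha=\ker\beta$. The map $\beta$ is
onto, since for $g\in\dom(T_j^*)$ condition $(iv)$ gives $\Phi_jg\in\cM_j$ and
$[\Phi_jg]=[g]$. The map $\alpha$ has dense range, since for $g\in\dom(T^*)$
conditions $(ii)$, $(iv)$, $(v)$ give $\Phi_jg\in\cM_j$ and
$\big[\sum_{j\leq N}\Phi_jg\big]\to[\Phi g]=[g]$. Hence $\bigoplus_j\cQ_j$ is
isomorphic to a dense subspace of $\cQ$. Finite-dimensional subspaces are closed,
so the two dimensions agree.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Schr\"odinger Operators and Decoupling by a Rotation}\label{s4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we assume Hypothesis \ref{h1.1} and prove Theorem \ref{t1.2}.

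Let $J_0=J\cup\{0\}$, and let $\{e_j\}_{j\in J_0}$ be the standard basis of
$\ell^2(J_0)$. We work in $L^2(\R^n;\ell^2(J_0))$, whose norm is denoted by
$\|\cdot\|$, and write $|\cdot|$ for pointwise norms. Let $\cD$ be the space of
finite sums $f=\sum_{j\in J_0}f_je_j$ with $f_j\in C_0^\infty(\R^n)$. The
operators \eqref{1.3} are then
\begin{align}
Sf&=-\Delta f+Vf_0e_0,&
\dom(S)&=\{f\in\cD\,|\,f_0=0\text{ near }\Sigma_j,\ j\in J\},\label{4.1}\\
\wti Sf&=-\Delta f+\sum_{j\in J}V_jf_je_j,&
\dom(\wti S)&=\{f\in\cD\,|\,f_j=0\text{ near }\Sigma_j,\ j\in J\}.\label{4.2}
\end{align}

To define the angles of rotation, fix $0\leq\eta\in C_0^\infty(B_n(0;\e/8))$
with integral one, and set
\[
\theta_j=\frac\pi2\,\eta*\chi_{\{x\,|\,\dist(x,A_j)<\e/4\}},\quad j\in J,
\qquad\theta=\sum_{j\in J}\theta_j.
\]
Then $\theta_j=\pi/2$ near $A_j$, and $\supp(\theta_j)$ lies within distance
$3\e/8$ of $A_j$. In particular, these supports are at least $\e/4$ apart. Since
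$|\partial^\alpha\theta_j|\leq\frac\pi2\|\partial^\alpha\eta\|_{L^1}$, the
function $\theta$ is smooth and each of its derivatives is bounded.

Let $G_j$ be the skew-adjoint operator of norm one in $\ell^2(J_0)$ given by
$G_je_0=e_j$, $G_je_j=-e_0$, and $G_je_k=0$ for $k\neq0,j$. Define
\begin{equation}\label{4.3}
U(x)=\exp\Big(\sum_{j\in J}\theta_j(x)G_j\Big),\quad x\in\R^n.
\end{equation}
Near any given point, $U=\exp(\theta G_j)$ for a single $j$. This is the rotation
through the angle $\theta$ in the plane spanned by $e_0$ and $e_j$.
Multiplication by $U(\cdot)$ is a unitary operator, again denoted by $U$, and
\begin{equation}\label{4.4}
Ue_0=e_j\quad\text{and}\quad(Uf)_j=f_0\quad\text{near }A_j,\quad j\in J.
\end{equation}

The first lemma says that $U$ matches the domains and the potentials.

\begin{lemma}\label{l4.1}
$U$ maps $\dom(S)$ onto $\dom(\wti S)$, and $R=U^{-1}\wti SU-S$ is given by
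\[
Rf=\Delta f-U^{-1}\Delta(Uf),\quad f\in\dom(S).
\]
\end{lemma}

\begin{proof}
A compact set meets only finitely many of the sets $\supp(\theta_j)$, so $U$ and
$U^{-1}$ map $\cD$ into itself. By \eqref{4.4}, $f_0$ vanishes near $\Sigma_j$ if
and only if $(Uf)_j$ does. This proves the first claim. The second follows from
\[
U(Vf_0e_0)=\sum_{k\in J}V_k(Uf)_ke_k\quad\text{a.e.}
\]
Indeed, both sides equal $V_jf_0e_j$ on $A_j$ by \eqref{4.4}, and both vanish
outside $A$.
\end{proof}

The second lemma shows that the remainder has relative bound zero.

\begin{lemma}\label{l4.2}
$\|Rf\|^2\leq C\|f\|\big(\|Sf\|+\|f\|\big)$ for all $f\in\dom(S)$.
\end{lemma}

\begin{proof}
On an open set where $U=\exp(\theta G_j)$, the product rule gives
\[
Rf=-2G_j\,\nabla\theta\cdot\nabla f-(\Delta\theta)G_jf-|\nabla\theta|^2G_j^2f.
\]
Hence, with $\rho=|\nabla\theta|^2$,
\begin{equation}\label{4.5}
|Rf|^2\leq8\rho\,|\nabla f|^2+C|f|^2\quad\text{on }\R^n.
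\end{equation}
Since $\rho=0$ on $A$, one has $-\rho\Delta f=\rho Sf$. Multiplying the identity
$|\nabla f|^2=\Re(f,-\Delta f)_{\ell^2}+\frac12\Delta|f|^2$ by $\rho$ and
integrating by parts, we obtain
\begin{equation}\label{4.6}
\int_{\R^n}\rho\,|\nabla f|^2\,d^nx
=\Re(\rho f,Sf)+\frac12\int_{\R^n}(\Delta\rho)|f|^2\,d^nx.
\end{equation}
As $\rho$ and $\Delta\rho$ are bounded, the claim follows from \eqref{4.5} and
\eqref{4.6}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.2}]
By Lemmas \ref{l4.1} and \ref{l4.2}, Lemma \ref{l2.1} applies to $S$ and
$S'=U^{-1}\wti SU$. The operator $\dot H_0$ is essentially self-adjoint
\cite[Theorem~IX.27]{RS75}, so \eqref{1.3} and \eqref{2.2} yield
\[
n_\pm(H)=n_\pm(S)=n_\pm(U^{-1}\wti SU)=n_\pm(\wti S)
=\sum_{j\in J}n_\pm(H_j).\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications to Second-Order Elliptic Operators and Multipolar
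Potentials}\label{s5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The same rotation works for variable coefficients. Let $w>0$ with
$w,w^{-1}\in L^\infty_{\rm loc}(\R^n)$, let $a=(a_{k,\ell})\geq0$ be a real
symmetric matrix with $C^1$ entries, and let $b_k\in C^1(\R^n)$ be real-valued.
Put
\[
L_0=\frac1w\sum_{k,\ell=1}^nD_ka_{k,\ell}D_\ell,\qquad D_k=i\partial_k+b_k.
\]
Define $H(a,b)$ and $H_j(a,b)$ as the closures in $L^2(\R^n;w\,d^nx)$ of the
operators \eqref{1.1} with $L_0$ in place of $-\Delta$.

\begin{theorem}\label{t5.1}
In addition to Hypothesis \ref{h1.1}, suppose that $L_0$ is essentially
self-adjoint on $C_0^\infty(\R^n)$ and that
\begin{equation}\label{5.1}
|a|+|\nabla a|\leq Cw\quad\text{a.e.\ on }\{x\in\R^n\,|\,0<\dist(x,A)<\e/2\}.
\end{equation}
Then $n_\pm(H(a,b))=\sum_{j\in J}n_\pm(H_j(a,b))$.
\end{theorem}

\begin{proof}
Replace $-\Delta$ by $L_0$ in Section \ref{s4} and use the weighted norm. Only
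Lemma \ref{l4.2} needs a new argument. Let $E\geq0$ be given by
$E^2=\int\rho\,|a^{1/2}Df|^2\,d^nx$. The product rule
\[
L_0(Uf)-UL_0f=\frac1w\sum_{k,\ell=1}^n
\big[2i\,a_{k,\ell}(\partial_kU)D_\ell f
-\big(\partial_k(a_{k,\ell}\partial_\ell U)\big)f\big]
\]
and \eqref{5.1} give $\|Rf\|\leq C(E+\|f\|)$. Integration by parts gives
\[
|(\rho f,Sf)-E^2|\leq\int_{\R^n}|f|\,|a^{1/2}\nabla\rho|\,|a^{1/2}Df|\,d^nx
\leq C\|f\|E,
\]
where we used $|\nabla\rho|\leq C\rho^{1/2}$ and \eqref{5.1}. Therefore
$E^2\leq C\|f\|(\|Sf\|+\|f\|)$, and \eqref{2.3} follows.
\end{proof}

For finite $J$, condition \eqref{5.1} is automatic, and Theorem \ref{t5.1}
contains \cite[Theorem~5.11]{GMNT16}. The latter is stated for infinite $J$ as
well, without \eqref{5.1}. The next example shows that some such condition is
needed.

\begin{example}\label{e5.2}
Let $n=2$, and let $\sigma>0$ be smooth with $\sigma(x)=|x|$ for $|x|\geq1$. Take
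$b=0$, $a=\sigma^{-1}I$, and $w=\sigma^{-3}$. Then $L_0$ is the Laplacian of the
complete metric $\sigma^{-2}dx^2$ with respect to the smooth positive measure
$w\,d^2x$. Such a Laplacian is essentially self-adjoint on test functions
\cite[Theorem~1.1]{Sh01}. For $j\in\N$ put
\[
\Sigma_j=\emptyset,\quad A_j=\{x\,|\,j\leq|x|\leq j+\tfrac12\},\quad
V_j(x)=-\pi^2|x|^2\chi_{A_j}(x).
\]
These data satisfy \cite[Hypothesis~5.10]{GMNT16}. Each $V_j$ is bounded, so each
$H_j(a,0)$ is self-adjoint.

For radial $u$ and $r=|x|>1$, the equation $(L_0+V)u=0$ reads
$u''+\pi^2\chi_Au=0$. Its transfer matrix over one period,
\[
\begin{pmatrix}1&1/2\\0&1\end{pmatrix}
\begin{pmatrix}0&1/\pi\\-\pi&0\end{pmatrix},
\]
has determinant $1$ and trace $-\pi/2\in(-2,2)$. Hence all solutions are bounded.
Choose one for which the constant $\Im(\overline uu')$ is nonzero, and let $f$ be
its product with a smooth radial function equal to $0$ for $r\leq2$ and to $1$
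for $r\geq3$. Since $w$ is integrable, $f\in\dom(H(a,0)^*)$, and
\[
\Im(f,H(a,0)^*f)=-2\pi\Im\int_1^\infty\overline ff''\,dr
=-2\pi\Im(\overline uu')\neq0,
\]
where the imaginary part is taken under the integral sign. Thus $H(a,0)$ is not
self-adjoint. \hfill$\diamond$
\end{example}

We end with the multipolar criterion \cite[Theorem~1.1]{GMNT16}.

\begin{corollary}\label{c5.3}
Let $n\geq2$, $\delta>0$, and let $x_j\in\R^n$, $j\in J$, satisfy
$|x_j-x_k|\geq d>0$ for $j\neq k$. Let $V_0\in L^\infty(\R^n)$ and
$v_j(r)=c_jr^{-2}+q_j(r)$ be real-valued, with $c_j\in\R$ and
$rq_j\in L^1((0,\delta))\cap L^\infty_{\rm loc}((0,\delta])$. Suppose that
\begin{equation}\label{5.2}
\sup_{j\in J}\|v_j\|_{L^\infty((r_0,\delta))}<\infty
\quad\text{for some $r_0\in(0,\delta]$ with $r_0<d/2$.}
\end{equation}
Then $-\Delta+V_0+\sum_jv_j(|\cdot-x_j|)\chi_{B_n(x_j;\delta)}$ is essentially
self-adjoint on $C_0^\infty(\R^n\setminus\{x_j\}_{j\in J})$ if and only if
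$c_j\geq-n(n-4)/4$ for all $j\in J$.
\end{corollary}

\begin{proof}
The balls $B_n(x_j;\delta)$ have bounded overlap. Hence dropping $V_0$ and
replacing $\delta$ by $r_0$ is a bounded perturbation, and Lemma \ref{l2.1} and
Theorem \ref{t1.2} reduce the claim to a single center $x_j$. By separation of
variables and Weyl's criterion \cite[Appendix to Sect.~X.1]{RS75}, the one-center
operator is essentially self-adjoint if and only if, for each $\ell=0,1,\dots$,
the equation
\[
u''=\big[(\kappa-\tfrac14)r^{-2}+q_j\big]u,\qquad
\kappa=c_j+\big(\ell+\tfrac{n-2}2\big)^2,
\]
has a solution that is not square integrable near $0$. Substitute $r=e^{-t}$ and
$u=r^{1/2}y(t)$. Then $y''=(\kappa+p)y$, where $p(t)=r^2q_j(r)$ is integrable
near $t=\infty$, and $\int|u|^2dr=\int e^{-2t}|y|^2dt$. If $\kappa<1$, Gronwall's
inequality shows that all solutions are $O(e^{\mu t})$ for some $\mu<1$. If
$\kappa\geq1$, Levinson's theorem \cite[Ch.~3, Theorem~8.1]{CL55} provides a
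solution with $e^{-\sqrt\kappa\,t}y(t)\to1$. The condition is therefore
$\kappa\geq1$ for all $\ell$, that is, $c_j\geq1-(n-2)^2/4=-n(n-4)/4$.
\end{proof}

\begin{remark}\label{r5.4}
Condition \eqref{5.2} holds automatically if $J$ is finite or $\delta<d/2$. It is
not listed in \cite[Theorem~1.1]{GMNT16}, but the proof given there uses it when
the outer parts of the potentials are taken to be bounded uniformly in $j$. We
make no claim without it. \hfill$\diamond$
\end{remark}

\begin{thebibliography}{99}

\bibitem{BF77} H.\ Behncke and H.\ Focke, {\it Stability of deficiency indices},
Proc.\ Roy.\ Soc.\ Edinburgh Sect.\ A {\bf 78}, 119--127 (1977).

\bibitem{BG85} W.\ Bulla and F.\ Gesztesy, {\it Deficiency indices and singular
boundary conditions in quantum mechanics}, J.\ Math.\ Phys.\ {\bf 26},
2520--2528 (1985).

\bibitem{Bu95} U.\ Bunke, {\it A $K$-theoretic relative index theorem and
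Callias-type Dirac operators}, Math.\ Ann.\ {\bf 303}, 241--279 (1995).

\bibitem{CL55} E.\ A.\ Coddington and N.\ Levinson, {\it Theory of Ordinary
Differential Equations}, McGraw-Hill, New York, 1955.

\bibitem{CF23} M.\ Correggi and D.\ Fermi, {\it Deficiency indices for singular
magnetic Schr\"odinger operators}, arXiv:2311.09987.

\bibitem{Da82} E.\ B.\ Davies, {\it The twisting trick for double well
Hamiltonians}, Commun.\ Math.\ Phys.\ {\bf 85}, 471--479 (1982).

\bibitem{DS78} E.\ B.\ Davies and B.\ Simon, {\it Scattering theory for systems
with different spatial asymptotics on the left and right}, Commun.\ Math.\
Phys.\ {\bf 63}, 277--301 (1978).

\bibitem{FMT07} V.\ Felli, E.\ M.\ Marchini, and S.\ Terracini, {\it On
Schr\"odinger operators with multipolar inverse-square potentials}, J.\ Funct.\
Anal.\ {\bf 250}, 265--316 (2007).

\bibitem{Fr25} M.\ Fries, {\it The relative index theorem and a characterization
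of Fredholm operators}, arXiv:2511.06375.

\bibitem{GMNT16} F.\ Gesztesy, M.\ Mitrea, I.\ Nenciu, and G.\ Teschl,
{\it Decoupling of deficiency indices and applications to Schr\"odinger-type
operators with possibly strongly singular potentials}, Adv.\ Math.\ {\bf 301},
1022--1061 (2016); arXiv:1509.01748, whose numbering we follow.

\bibitem{GS11} S.\ Gol\'enia and C.\ Schumacher, {\it The problem of deficiency
indices for discrete Schr\"odinger operators on locally finite graphs}, J.\
Math.\ Phys.\ {\bf 52}, 063512 (2011); arXiv:1005.0165.

\bibitem{RS75} M.\ Reed and B.\ Simon, {\it Methods of Modern Mathematical
Physics. II: Fourier Analysis, Self-Adjointness}, Academic Press, New York,
1975.

\bibitem{Sh01} M.\ Shubin, {\it Essential self-adjointness for semi-bounded
magnetic Schr\"odinger operators on non-compact manifolds}, J.\ Funct.\ Anal.\
{\bf 186}, 92--116 (2001).

\end{thebibliography}

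\end{document}
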